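\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\rd}{{\rm d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\F}{{\cal F}}
\newcommand{\Hil}{{\cal H}}
\newcommand{\I}{{\cal I}}
\newcommand{\net}{{\cal N}}
\newcommand{\tree}{{\sf T}}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\ev}{ev}

\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{col}{Corollary}
\newtheorem{fct}{Fact}
\newtheorem{df}{Definition}

\begin{document}

\title{All 3-vertex-connected relativistic spin-networks\\ with normalizable intertwiners are integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The evaluation of a 3-edge-connected $SL(2,\C)$ spin-network is known to be finite when the nodes are labelled by $SU(2)$-finite or bounded vectors. We prove that it is finite for all labels of class $L^p$ with $p>4$, and we find the exact range of exponents for every such graph. For 3-vertex-connected graphs we prove that the evaluation is finite for \emph{all} normalizable intertwiners. It is bounded by the product of their norms times a constant that does not depend on the representations. We also determine all graphs with this property. The results apply to the Barrett-Crane and EPRL vertex amplitudes on polyhedral graphs and to the interaction terms of $SL(2,\C)$ group field theories.
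\end{abstract}

\section{Introduction}

For a compact group the evaluation of a spin-network is an elementary object. The links of a graph carry finite-dimensional unitary representations, the nodes carry invariant tensors (intertwiners), and the tensors are contracted along the links. The result is always finite. By the Cauchy-Schwarz inequality its modulus is at most the product of the norms of the tensors.

Both properties are in question for $G=SL(2,\C)$. Invariants of the principal series are not vectors of the tensor product, and their contraction contains the volume of the group as a factor. Barrett and Crane \cite{BC} removed this factor and obtained an integral over several copies of $G$. Such integrals are the vertex amplitudes of Lorentzian spin-foam models \cite{BC,EPRL,KKL}. Baez and Barrett \cite{BB} proved convergence for a family of graphs and conjectured it for all 3-edge-connected ones. After further cases were settled in \cite{Cherrington,EP}, Kami\'nski \cite{K} proved the conjecture for all invariants that are group averages of $SU(2)$-finite vectors. Han, Kami\'nski and Liu \cite{HKL} extended this to products of bounded functions on the sphere, which covers timelike polyhedra with spacelike faces. Recently Venkatesh and Wang \cite{VW} studied the tetrahedral graph for $SO_3$ over any local field.

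These theorems concern special invariants, or nodes at which the invariant is unique up to scale. In general the invariants at a node form a Hilbert space, with the norm given by the spin-network with two nodes. From valence four on, this space is infinite-dimensional (unless it vanishes by parity). The results of \cite{K,HKL} define the evaluation on a dense subspace and give no continuity in the norm. In this paper we decide for which graphs the evaluation is continuous on the whole Hilbert space, so that the compact-group inequality survives up to a constant. The answer depends on vertex connectivity rather than edge connectivity. For the remaining 3-edge-connected graphs the same method gives the optimal $L^p$ extension of \cite{K,HKL}.

The proofs in \cite{K,HKL} estimate one matrix element for each link, and this is not possible for a general normalizable invariant. We work instead with configurations of points on the sphere modulo $G$, as is done for the tetrahedron in \cite{VW}. We keep from \cite{K} the idea of dividing the domain according to the way in which points cluster. The other borrowed tools are Gromov's approximation by trees \cite{Gromov}, Finner's inequality \cite{Finner} and majorization in the manner of Herz \cite{Herz}. We prove the forms that we need, and we do not use the theorem of \cite{K}.

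\subsection{The evaluation of the spin-network}

Throughout, $\Gamma$ is a finite connected graph with at least two nodes and with oriented links. Multiple links are allowed and loops are not. The set of links is $E$, the set of links at a node $v$ is $E_v$, and $n_v=|E_v|$.

Let $X=\C P^1$, with the rotation invariant probability measure $\rd z$. Let $D(g,z)$ be the Jacobian of the action of $g\in G$ on $X$, or on a power of $X$. The principal series representation $(k,\rho)$ acts on square integrable sections of a hermitian line bundle over $X$ \cite{Ruhl}, and
\begin{equation}\label{modulus}
 |T(g)\phi|(z)=D(g^{-1},z)^{1/2}\,|\phi|(g^{-1}z).
\end{equation}
The dual representation acts on sections of the dual bundle, and the pairing is the integral over $X$. For $(k,\rho)=(0,0)$ the sections are functions and \eqref{modulus} holds without the moduli.

Assign a principal series representation to every link. A \emph{label} of the node $v$ is a vector $\phi_v$ in the tensor product of the representations of the outgoing links and the duals of those of the incoming links. Thus $\phi_v$ is an $L^2$ section over $X^{E_v}$, and we denote the tensor product action again by $T$. The space $\F$ of labels used in \cite{K} is spanned by products of $SU(2)$-finite vectors. Its elements are smooth, and it is dense in $L^p$ for $p<\infty$. For $z\in X^E$ let $z_v\in X^{E_v}$ be its restriction. The \emph{evaluation} is
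\begin{equation}\label{Ev}
 \Ev(\phi)=\int\prod_{v\ne v_0}\rd g_v\int_{X^E}\rd z\,\prod_v\big(T(g_v)\phi_v\big)(z_v),
\end{equation}
where $v_0$ is a chosen node and $g_{v_0}=1$. We call the spin-network \emph{integrable} if \eqref{Ev} converges absolutely in all the variables. This implies integrability in the sense of \cite{BB,K}, where the integral over $X^E$ is done first. For nonnegative labels in the representations $(0,0)$ the two notions agree.

For $n\ge3$ let $X^n_\circ$ be the set of $n$-tuples of distinct points. An \emph{invariant} is a Borel section $F$ over $X^n_\circ$ with $T(g)F=F$ for all $g$. Invariants that agree almost everywhere are identified. The basic examples are the averages
\[
 \phi^G=\int_G\rd g\,T(g)\phi .
\]
For a function $\psi\ge0$ on $X^n_\circ$ put $\psi^\#(z)=\int_G\psi(gz)\,\rd g$. A \emph{gauge fixing} is a Borel function $\beta\geq0$ with $\beta^\#=1$. We define
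\begin{equation}\label{ev}
 \|F\|^2=\int_{X^n}\beta\,|F|^2\,\rd z,\qquad
 \ev(F)=\int_{X^E}\beta(z)\prod_vF_v(z_v)\,\rd z ,
\end{equation}
where the second formula refers to a family of invariants $F_v$, one for each node. An invariant is \emph{normalizable} if $\|F\|<\infty$. The normalizable invariants form a Hilbert space $\Hil$.

Appendix \ref{inv-sec} shows that these are the natural definitions. The quantities \eqref{ev} do not depend on $\beta$, and $\Ev(\phi)=\ev(\phi^G)$ for every integrable spin-network. The space $\Hil$ is the completion of $\{\phi^G:\phi\in\F\}$ in the norm
\begin{equation}\label{dipole}
 \|\phi^G\|^2=\Theta(\phi):=\int_G\rd g\,\langle\phi,T(g)\phi\rangle .
\end{equation}

\subsection{Statement of the results}

A graph is \emph{3-edge-connected} if it stays connected after the removal of any two links. We consider only such graphs. For any other graph \eqref{Ev} diverges already for constant labels in the representations $(0,0)$, because the spherical function $r/\sinh r$ is not square integrable on hyperbolic space.

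\begin{df}
For a node $v$, let $a_v$ be the least number of links joining $v$ to one connected component of $\Gamma\setminus v$. The node is a \emph{cut node} if there are several components.
\end{df}

Thus $3\le a_v\le n_v$, and $a_v=n_v$ exactly when $v$ is not a cut node.

\begin{thm}\label{thm-Lp}
Let $\Gamma$ be 3-edge-connected and let $2\le p_v\le\infty$. If
\begin{equation}\label{range}
 p_v>\frac{2(a_v-1)}{a_v-2}\qquad\text{for every node }v,
\end{equation}
then every spin-network on $\Gamma$ with labels $\phi_v\in L^{p_v}$ is integrable, and
\[
 |\Ev(\phi)|\le C\prod_v\|\phi_v\|_{L^{p_v}} .
\]
The constant depends only on $\Gamma$ and the exponents. If \eqref{range} fails at one node, then for the representations $(0,0)$ there are nonnegative labels $\phi_v\in L^{p_v}$ with $\Ev(\phi)=\infty$.
\end{thm}

In particular, $p>4$ suffices for every graph. The case $p=\infty$ contains the integrability theorems of \cite{K,HKL}.

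For $A\subset E$ let $\partial A$ be the set of nodes that meet both $A$ and $E\setminus A$. The graph has no cut node if and only if $|\partial A|\ge2$ whenever $\emptyset\ne A\ne E$.

\begin{df}
A \emph{ring} is a partition $E=A_1\sqcup A_2\sqcup A_3$ such that
\[
 \partial A_1=\{u_2,u_3\},\qquad \partial A_2=\{u_3,u_1\},\qquad \partial A_3=\{u_1,u_2\}
\]
for three distinct nodes $u_1,u_2,u_3$.
\end{df}

The triangle with doubled links is a 3-edge-connected graph with a ring. Our main result is the following.

\begin{thm}\label{thm-H}
For a 3-edge-connected graph $\Gamma$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Gamma$ has no cut node and no ring.
\item[(b)] There is a constant $C_\Gamma$ such that, for all representations of the principal series and all normalizable invariants $F_v$, the integral $\ev(F)$ converges absolutely and
\[
 |\ev(F)|\le C_\Gamma\prod_v\|F_v\| .
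\]
\item[(c)] For the representations $(0,0)$, the integral $\ev(F)$ converges absolutely for all normalizable invariants.
\item[(d)] For the representations $(0,0)$, there is a constant $C$ such that $|\Ev(\phi)|\le C\prod_v\Theta(\phi_v)^{1/2}$ for all labels from $\F$.
\end{enumerate}
\end{thm}

A graph is \emph{3-vertex-connected} if it has at least four nodes and stays connected after the removal of any two. Graphs of convex polytopes of dimension at least three have this property \cite{Balinski}.

\begin{col}\label{col-3}
Statement (b) holds for every 3-vertex-connected graph.
\end{col}

The next corollary is a bound in terms of the representations. For general graphs, the Barrett-Crane evaluation was shown in \cite{K} only to be bounded in the $\rho_e$; decay for special graphs was obtained in \cite{CPR,Cherrington}. As in \cite{K}, we normalize $\rho$ so that the spherical function of $(0,\rho)$ is $\sin(\rho r/2)/((\rho/2)\sinh r)$.

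\begin{col}\label{col-BC}
Let $\Gamma$ satisfy (a). Every BC or EPRL spin-network on $\Gamma$ obeys
\[
 |\Ev(\phi)|\le C_\Gamma\prod_v\Theta(\phi_v)^{1/2}.
\]
In the BC case, with normalized $SU(2)$ invariant vectors,
\[
 |\Ev(\phi)|\le C'_\Gamma\exp\Big(-\frac{\pi}{8}\sum_v\Delta_v\Big),\qquad
 \Delta_v=\max\Big\{0,\ 2\max_{e\in E_v}|\rho_e|-\sum_{e\in E_v}|\rho_e|\Big\}.
\]
\end{col}

So the amplitude is exponentially small when the polygon inequality is violated at some node.

Finally, let $\Phi$ be a Borel function on $G^n$ that is invariant under simultaneous left translation. Write $\int_{G\backslash G^n}$ for the integral in which one argument is set to $1$, and $\|\Phi\|^2=\int_{G\backslash G^n}|\Phi|^2$. Gauge fixed Hilbert spaces for non-compact groups are discussed in \cite{FL}.

\begin{col}\label{col-GFT}
Let $\Gamma$ satisfy (a). For such functions $\Phi_v$ on $G^{E_v}$,
\[
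 \int_{G\backslash G^E}\prod_v|\Phi_v|\le C_\Gamma\prod_v\|\Phi_v\| .
\]
\end{col}

For the complete graphs on four and five nodes, this says that the $SL(2,\C)$ versions of the Boulatov and Ooguri interactions \cite{Boulatov,Ooguri} are bounded on square integrable fields.

\section{Technical prelude}\label{sec-tech}

Here we reduce the positive statements above to one inequality, Theorem \ref{tech}. The converse statements are proved in Sec.~\ref{sec-sharp}. We write $f\preceq g$ if $f\le Cg$ with $C$ depending only on the graph and on the exponents that have been fixed, and $f\approx g$ if $f\preceq g\preceq f$.

By \eqref{modulus}, taking the modulus of an integrand amounts to replacing every representation by $(0,0)$ and every label or invariant by its modulus. The norms do not change. It is therefore enough to consider \emph{nonnegative functions in the representations $(0,0)$}. This is why no constant depends on the representations. For nonnegative invariants, which may take the value $+\infty$, we write $\I(F)=\ev(F)\in[0,\infty]$.

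Let $\Hy=G/SU(2)$ be the upper half space, with points $y=(\zeta,h)\in\C\times(0,\infty)$, origin $o=(0,1)$, distance $d$ and boundary $X$. The Haar measure is normalized to project to the hyperbolic volume. For distinct $z,w\in X$ let $\gamma(z,w)$ be the geodesic joining them, and put
\begin{equation}\label{visual}
 |z,w|_y=\frac1{\cosh d(y,\gamma(z,w))}
 =\frac{h\,|z-w|}{\sqrt{h^2+|\zeta-z|^2}\,\sqrt{h^2+|\zeta-w|^2}} .
\end{equation}
For $y=o$ this is half the chordal distance on the unit sphere.

Write $h=r\cos\vartheta$ and $\zeta=re^{i\varphi}\sin\vartheta$. The volume element is $\sin\vartheta\cos^{-3}\vartheta\,\rd\vartheta\,\rd\varphi\,\rd r/r$, and
\begin{equation}\label{triangle}
 |0,\infty|_y=\cos\vartheta,\qquad
 \min\{|0,\infty|_y,|1,\infty|_y,|0,1|_y\}\le2\cos\vartheta\,\min\{r,r^{-1}\}.
\end{equation}
To see the inequality, use $|1,\infty|_y$ for $r\le\frac12$, $|0,1|_y$ for $r\ge2$, and $|0,\infty|_y$ in between.

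The degeneracy of a configuration $z\in X^n_\circ$ is measured by its largest cross-ratio,
\[
 \Lambda(z)=\max_{a,b,c,d\ \rm distinct}\frac{|z_a,z_c|_o\,|z_b,z_d|_o}{|z_a,z_b|_o\,|z_c,z_d|_o}\ \ge1 ,
\]
with $\Lambda=1$ for $n=3$. This function is $G$-invariant.

\begin{thm}\label{tech}
Let $\Gamma$ be 3-edge-connected and without cut nodes, and let the $F_v$ be nonnegative invariants.
\begin{enumerate}
\item[(i)] For every $\epsilon>0$ we have $\I(F)\preceq\prod_v\|\Lambda^\epsilon F_v\|$.
\item[(ii)] If $\Gamma$ has no ring, then $\I(F)\preceq\prod_v\|F_v\|$.
\end{enumerate}
\end{thm}

Part (ii) is the implication (a)$\Rightarrow$(b) of Theorem \ref{thm-H}. To pass from part (i) to Theorem \ref{thm-Lp} we compare labels with invariants.

\begin{lm}\label{lm-embed}
Let $n\ge3$, $2(n-1)/(n-2)<p\le\infty$ and $1/p+1/q=1$. There is $\epsilon>0$ such that, for nonnegative invariants $H$ and nonnegative labels $\phi$ on $X^n$,
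\[
 \|\Lambda^\epsilon H\|_{L^q}\preceq\|H\|,\qquad \|\Lambda^\epsilon\phi^G\|\preceq\|\phi\|_{L^p}.
\]
\end{lm}

\begin{proof}
Let $\delta(z)$ and $\mu(z)$ be the largest and the smallest of the numbers $|z_e,z_f|_o$, $e\neq f$. Put $\psi=\delta^2\mu^\epsilon$. Bound $\delta^2$ by the sum of all $|z_e,z_f|_o^2$. In each term, bound $\mu$ by the minimum over a triple containing $e$ and $f$. Since $G$ is transitive on triples, \eqref{triangle} gives
\[
 \psi^\#\preceq\int_0^{\pi/2}\sin\vartheta\cos^{\epsilon-1}\vartheta\,\rd\vartheta\int_0^\infty\min\{r,r^{-1}\}^\epsilon\,\frac{\rd r}r<\infty .
\]
By Fact \ref{fct-unfold}(i) of the Appendix, $\int\psi H^2\preceq\|H\|^2$.

Put $t=q/(2-q)$. The assumption on $p$ says that $t<n-1$. Using $\Lambda\le\mu^{-2}$ and H\"older's inequality,
\[
 \int(\Lambda^\epsilon H)^q\le\Big(\int\psi H^2\Big)^{q/2}\Big(\int\delta^{-2t}\mu^{-5\epsilon t}\Big)^{1-q/2}.
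\]
The set $\{\delta\le s\}$ has measure $\preceq s^{2(n-1)}$, so $\delta^{-2t'}$ is integrable for $t<t'<n-1$. The function $\mu^{-1}$ is integrable too. By H\"older's inequality again, the last integral is finite for small $\epsilon$. This proves the first estimate.

By Fact \ref{fct-unfold}(ii), for every nonnegative invariant $H$,
\[
 \int\beta\,\Lambda^\epsilon\phi^GH=\int\phi\,\Lambda^\epsilon H\preceq\|\phi\|_{L^p}\|H\| .
\]
By Fact \ref{fct-unfold}(iv), $\|\cdot\|$ is an $L^2$ norm on $X^n_\circ/G$. The second estimate follows by duality.
\end{proof}

\begin{proof}[Proof of the positive part of Theorem \ref{thm-Lp}]
If there is no cut node, then $a_v=n_v$. For small $\epsilon$, Theorem \ref{tech}(i) and Lemma \ref{lm-embed} give
\[
 \Ev(\phi)=\I(\phi^G)\preceq\prod_v\|\Lambda^\epsilon\phi_v^G\|\preceq\prod_v\|\phi_v\|_{L^{p_v}}.
\]

In general we use induction on the number of nodes. Let $v$ be a cut node, and write $\Gamma$ as a union of two smaller connected graphs $\Gamma'$ and $\Gamma''$ that share only $v$. Both are 3-edge-connected, and none of the numbers $a_u$ is smaller in them than in $\Gamma$. By Fact \ref{fct-unfold}(iii) we may take $v_0=v$. Then
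\begin{equation}\label{factor}
 \Ev(\phi)=\int\phi_v(z',z'')\,H'(z')\,H''(z'')\,\rd z'\rd z'' .
\end{equation}
Here $z'$ are the variables of the links of $\Gamma'$ at $v$, and $H'$ is the integral of $\prod_{u\in\Gamma'\setminus v}\phi_u^G$ over the other links of $\Gamma'$. The function $H''$ is defined in the same way.

For $\chi\geq0$, the integral $\int\chi H'$ is the evaluation of $\Gamma'$ with the label $\chi$ at $v$. By induction and duality,
$\|H'\|_{L^q}\preceq\prod_{u\in\Gamma'\setminus v}\|\phi_u\|_{L^{p_u}}$, where $q$ is conjugate to $p_v$. The same holds for $H''$. H\"older's inequality in \eqref{factor} completes the step.
\end{proof}

\begin{proof}[Proof of Corollary \ref{col-3}]
A 3-vertex-connected graph is 3-edge-connected and has no cut node. If it had a ring, a node different from $u_1,u_2,u_3$ would have all its links in one set $A_\alpha$. Removing the two nodes of $\partial A_\alpha$ would separate it from $u_\alpha$.
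\end{proof}

\begin{proof}[Proof of Corollary \ref{col-BC}]
BC and EPRL labels belong to $\F$ \cite{K}, so the first bound is (b) together with \eqref{dipole}. For a BC label at an $n$-valent node put $s_e=|\rho_e|/2$, with $s_1$ the largest. Then
\[
 \Theta=2\pi\int_{\mathbb R}\frac{\sin s_1r}{s_1}\,f(r)\,\rd r,\qquad
 f(r)=\frac1{\sinh^{n-2}r}\prod_{e=2}^n\frac{\sin s_er}{s_e}.
\]
Clearly $\Theta\preceq1$, which suffices if $s_1\le1$ or $\Delta_v=0$. Otherwise $\Theta\le2\pi|\int e^{is_1r}f(r)\,\rd r|$. The function $f$ is holomorphic for $|{\rm Im}\,r|<\pi$, and we move the contour to ${\rm Im}\,r=\pi/2$. There $|\sinh r|=\cosh({\rm Re}\,r)$ and $|\sin(sr)/s|\le|r|e^{\pi s/2}$. Hence $\Theta\preceq e^{-\pi\Delta_v/4}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{col-GFT}]
The Iwasawa decomposition writes the Haar measure as $\rd z\,\rd\lambda_z$ along the map $G\to X$, $g\mapsto g\cdot\infty$. The fibre measures satisfy $g_*\lambda_z=D(g,z)\lambda_{gz}$. Therefore
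\[
 F_v(z_v)=\Big(\int|\Phi_v|^2\prod_{e\in E_v}\rd\lambda_{z_e}\Big)^{1/2}
\]
is a nonnegative invariant. The integral $\int_{G\backslash G^n}$ equals the integral over $G^n$ against the pull-back of $\beta$; to see this, substitute $g_e=g_1g'_e$ for $e\neq1$ and integrate over $g_1$. It follows that $\|F_v\|=\|\Phi_v\|$. Inequality \eqref{finner} below, applied in the fibres, bounds the left-hand side of the corollary by $\I(F)$.
\end{proof}

\section{Proof of Theorem \ref{tech}}\label{sec-proof}

\noindent{\it Sketch of the proof.} A configuration $z\in X^E_\circ$ spans, up to a bounded error, a tree in $\Hy$. We divide the integral according to the shape of the tree and the positions of its branch points (Sec.~\ref{sec-integrals}). An invariant $F_v$ sees only the subtree spanned by $E_v$ (Sec.~\ref{sec-estimates}). Every edge of the tree is seen by $m\ge2$ nodes, which allows us to sum over positions by the Cauchy-Schwarz inequality. An edge of length $\ell$ has about $e^{2\ell}$ directions, while invariance gives a factor $e^{-\ell}$ for each node that sees it. The result is a factor $e^{-(m-2)\ell}$ (Sec.~\ref{sec-ineq}). The edges with $m=2$ are handled by the assumptions on the graph (Sec.~\ref{sec-graph}).

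\subsection{Preliminaries}

Suppose that each variable $z_e$ occurs in exactly two of the nonnegative functions $f_v$. The Cauchy-Schwarz inequality, applied to one variable at a time, gives a case of Finner's inequality \cite{Finner}:
\begin{equation}\label{finner}
 \int\prod_vf_v\le\prod_v\|f_v\|_{L^2}.
\end{equation}

By a \emph{tree} $\tree$ we mean a finite tree whose leaves are the elements of $E$ and whose other vertices have degree three. These other vertices are called \emph{forks}, and an edge between two forks is a \emph{bond}. Let $P$ be the set of forks and $[e,f]$ the set of forks on the path between the leaves $e$ and $f$. Put $N=|E|$. The next lemma is a form of Gromov's tree approximation \cite{Gromov}.

\begin{lm}\label{lm-tree}
For every $z\in X^E_\circ$ there are a tree $\tree$ and points $y_\sigma\in\Hy$, $\sigma\in P$, such that
\[
 \cosh d\big(y_\sigma,\gamma(z_e,z_f)\big)\le(N+1)(N+2)\qquad\text{whenever }\sigma\in[e,f].
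\]
\end{lm}

\begin{proof}
We may assume that one of the points is $\infty$. Regard the others as one-element clusters in $\C$, and repeatedly merge two clusters whose Euclidean distance is smallest. Each merger is a fork $\sigma$, and the point $\infty$ is attached to the last one. Let $h_\sigma$ be the distance between the two clusters merged at $\sigma$. Put $y_\sigma=(\zeta,h_\sigma)$, where $\zeta$ is a point of the merged cluster.

These distances do not decrease during the process, so the merged cluster has diameter at most $Nh_\sigma$. If $\sigma\in[e,f]$, then one of the two points, say $z_e$, lies in the merged cluster. Moreover $z_e$ and $z_f$ were not in a common cluster before this merger. Hence $|\zeta-z_e|\le Nh_\sigma$ and $|z_e-z_f|\ge h_\sigma$. By \eqref{visual} the hyperbolic cosine is at most
\[
 (N+1)\,\frac{h_\sigma+Nh_\sigma+|z_e-z_f|}{|z_e-z_f|}\le(N+1)(N+2).
\]
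The case $z_f=\infty$ is the obvious limit.
\end{proof}

Fix $R$ with $\cosh(R-1)=(N+1)(N+2)$ and $R>1$.

\begin{lm}\label{lm-cross}
Let two points at distance $s$ both lie within distance $R$ of each of two geodesics with four distinct ends. Then $\Lambda\succeq e^s$ for these four ends.
\end{lm}

\begin{proof}
Move the points to $o$ and $y=(0,e^{-s})$, and put $K=\cosh R$. Write the geodesics as $\gamma(a,c)$ and $\gamma(b,d)$ with $|a|\le|c|$ and $|b|\le|d|$. By \eqref{visual}, $K^{-1}\le|a,c|_y\le2e^{-s}/|a|$. Hence $|a|\le2Ke^{-s}$, and the same holds for $b$. Thus $|a,b|_o\le4Ke^{-s}$. Since $|c,d|_o\le1$ and $|a,c|_o,|b,d|_o\ge K^{-1}$, we get $\Lambda\ge e^s/(4K^3)$.
\end{proof}

For a node $v$ let $\tree_v$ be the subtree spanned by the leaves $E_v$, and let $P_v$ be the set of forks in it. A fork of degree three in $\tree_v$ is a \emph{centre} of $v$. Every node has a centre, because $n_v\ge3$.

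An edge $j$ of $\tree$ divides the leaves into two sets $A$ and $E\setminus A$. It belongs to $\tree_v$ exactly when $v\in\partial A$. We put $m_j=|\partial A|$. There is no cut node, so $m_j\ge2$. For an edge that ends in a leaf, $m_j=2$.

\begin{df}
A set $J$ of bonds is \emph{rigid} if, for every node $v$, every fork in $P_v$ is joined to a centre of $v$ by a path (possibly of length zero) of bonds from $J$.
\end{df}

The set of all bonds is rigid. From now on a rigid set $J$ is fixed for each tree. The choice will be made in Sec.~\ref{sec-graph}.

\subsection{Integrals}\label{sec-integrals}

Let $\ell=(\ell_j)_{j\in J}$ be a family of nonnegative integers. We say that $x\in\Hy^P$ \emph{fits} $z\in X^E_\circ$ if
\begin{align}
 d\big(x_\sigma,\gamma(z_e,z_f)\big)&\le R &&\text{whenever }\sigma\in[e,f],\label{fit1}\\
 |d(x_\sigma,x_\tau)-\ell_j|&\le3 &&\text{for every bond }j=\sigma\tau\in J.\label{fit2}
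\end{align}
We say that $x\in\Hy^{P_v}$ fits $z_v\in X^{E_v}_\circ$ if the same conditions hold for $e,f\in E_v$ and for the bonds of $J$ in $\tree_v$. Both relations are $G$-invariant, and the first implies the second for the restrictions.

If $J\ne\emptyset$, put $|\ell|=\max_j\ell_j$ and choose a bond $j_*=\sigma_0\sigma_1$ in $J$ with $\ell_{j_*}=|\ell|$. If $J=\emptyset$, let $\sigma_0$ be any fork. Let $\net\subset\Hy$ be a maximal 1-separated set containing $o$. Every point of $\Hy$ is within distance 1 of $\net$, and a ball of radius $r$ contains $\preceq e^{2r}$ points of $\net$. Define
\[
 \I_{\tree,\ell}(F)=\sum_{x\in\net^P,\ x_{\sigma_0}=o}\ \int_{\{z\,:\,x\text{ fits }z\}}\prod_vF_v(z_v)\,\rd z .
\]

\begin{lm}\label{lm-cover}
$\I(F)\preceq\sum_\tree\sum_\ell\I_{\tree,\ell}(F)$.
\end{lm}

\begin{proof}
The right-hand side is $\int\psi\prod_vF_v$, where $\psi(z)$ counts the triples $(\tree,\ell,x)$ in the sum for which $x$ fits $z$. By Fact \ref{fct-unfold}(i) it is enough to show $\psi^\#\succeq1$.

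Given $z$, take $\tree$ and $y$ from Lemma \ref{lm-tree}. For $j=\sigma\tau\in J$ let $\ell_j$ be the integer part of $d(y_\sigma,y_\tau)$. Suppose that $d(gy_{\sigma_0},o)\le1$. Put $x_{\sigma_0}=o$, and choose the other $x_\sigma\in\net$ within distance 1 of $gy_\sigma$. Then $x$ fits $gz$, so $\psi(gz)\ge1$. The measure of the set of such $g$ is the volume of the unit ball.
\end{proof}

For $x\in\net^{P_v}$ define
\[
 w_v(x)=\Big(\int_{\{z_v\,:\,x\text{ fits }z_v\}}F_v^2\,\rd z_v\Big)^{1/2}.
\]
By \eqref{finner},
\begin{equation}\label{discrete}
 \I_{\tree,\ell}(F)\le\sum_{x\in\net^P,\ x_{\sigma_0}=o}\ \prod_vw_v(x|_{P_v}).
\end{equation}

\subsection{Estimates}\label{sec-estimates}

All constants below are independent of $\ell$.

\begin{lm}\label{lm-rigid}
For every $z_v\in X^{E_v}_\circ$, the set of $x\in\Hy^{P_v}$ that fit $z_v$ is covered by $\preceq1$ products of unit balls.
\end{lm}

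\begin{proof}
If $\sigma$ is a centre of $v$, then by \eqref{fit1} the point $x_\sigma$ is within distance $R$ of the three sides of an ideal triangle determined by $z_v$. All ideal triangles are congruent, so \eqref{triangle} confines $x_\sigma$ to a ball of bounded radius.

Suppose that $x_\sigma$ has been confined to a unit ball and that $j=\sigma\tau\in J$ lies in $\tree_v$. There are $e,f\in E_v$ with $\sigma,\tau\in[e,f]$, so both points are within distance $R$ of $\gamma(z_e,z_f)$. By \eqref{fit2}, the distance between their projections on this geodesic differs from $\ell_j$ by at most $2R+3$. This confines $x_\tau$ to two balls of bounded radius, hence to $\preceq1$ unit balls. Since $J$ is rigid, fewer than $N$ such steps reach all of $P_v$.
\end{proof}

\begin{lm}\label{lm-marginal}
In the following sums $x$ runs over $\net^{P_v}$.
\begin{enumerate}
\item[(i)] If the position of one fork $\sigma\in P_v$ is fixed, then $\sum_xw_v(x)^2\preceq\|F_v\|^2$.
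\item[(ii)] If the positions of both ends of a bond $j=\sigma\tau\in J$ in $\tree_v$ are fixed, then $\sum_xw_v(x)^2\preceq e^{-2\ell_j}\|F_v\|^2$.
\end{enumerate}
\end{lm}

\begin{proof}
Each sum equals $\int\psi F_v^2$, where $\psi(z_v)$ counts the $x$ with the prescribed positions that fit $z_v$. By Lemma \ref{lm-rigid}, $\psi\preceq1$. By Fact \ref{fct-unfold}(i) it remains to bound, for a given $z_v$, the measure of the set of $g$ with $\psi(gz_v)>0$.

For such $g$, some $x$ with the prescribed positions has the property that $g^{-1}x$ fits $z_v$. By Lemma \ref{lm-rigid}, $g^{-1}x_\sigma$ lies in one of $\preceq1$ unit balls that depend only on $z_v$. The set of these $g$ has measure $\preceq1$, which proves (i).

In case (ii), $g^{-1}x_\tau$ must lie in one of $\preceq1$ unit balls as well. When $g^{-1}x_\sigma$ is fixed, the stabilizer, a conjugate of $SU(2)$, distributes $g^{-1}x_\tau$ uniformly over a sphere of radius $d(x_\sigma,x_\tau)\ge\ell_j-3$. A unit ball contains a fraction $\preceq e^{-2\ell_j}$ of this sphere.
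\end{proof}

\subsection{Inequalities}\label{sec-ineq}

\begin{lm}\label{lm-sum}
If $J=\emptyset$, then $\I_{\tree,\ell}(F)\preceq\prod_v\|F_v\|$. If $J\ne\emptyset$, then
\begin{equation}\label{gain}
 \I_{\tree,\ell}(F)\preceq e^{-(m_{j_*}-2)|\ell|}\prod_v\|F_v\| .
\end{equation}
\end{lm}

\begin{proof}
Continue the numbering $\sigma_0,\sigma_1,\ldots$ of the forks so that each $\sigma_i$ with $i\ge1$ is adjacent to an earlier fork. This earlier fork is unique, and we call it the parent of $\sigma_i$. Write $x_i=x_{\sigma_i}$, and let $C_0^2$ be the constant of Lemma \ref{lm-marginal}(i).

We define functions $w_{v,i}$ of $x_0,\ldots,x_i$. If $P_v$ contains one of $\sigma_0,\ldots,\sigma_i$, let $w_{v,i}^2$ be the sum of $w_v^2$ over the positions of the later forks of $P_v$. Otherwise let $w_{v,i}=C_0\|F_v\|$. For the last index, $w_{v,i}=w_v$. We claim that for $i\ge1$
\begin{equation}\label{step}
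 \sum_{x_i\in\net}\prod_vw_{v,i}\le\prod_vw_{v,i-1}.
\end{equation}
There are three kinds of nodes.
\begin{itemize}
\item If $\sigma_i\notin P_v$, then $w_{v,i}=w_{v,i-1}$ does not depend on $x_i$.
\item If $\sigma_i$ is the earliest fork of $P_v$, then $w_{v,i}\le C_0\|F_v\|=w_{v,i-1}$ by Lemma \ref{lm-marginal}(i).
\item Otherwise $\tree_v$ contains the bond $j$ from $\sigma_i$ to its parent, and $\sum_{x_i}w_{v,i}^2=w_{v,i-1}^2$.
\end{itemize}
Exactly $m_j\ge2$ nodes are of the third kind. We apply the Cauchy-Schwarz inequality to two of them, and for the others we use $\sup_{x_i}w_{v,i}\le w_{v,i-1}$. This proves \eqref{step}.

Iterating \eqref{step} in \eqref{discrete} gives $\I_{\tree,\ell}\le\prod_vw_{v,0}\preceq\prod_v\|F_v\|$, which is the first assertion. If $J\ne\emptyset$, we stop one step earlier:
\[
 \I_{\tree,\ell}\le\sum_{x_1\in\net}\prod_vw_{v,1}.
\]
By \eqref{fit2}, only $\preceq e^{2|\ell|}$ points $x_1$ contribute. For the $m_{j_*}$ nodes whose subtrees contain $j_*$, Lemma \ref{lm-marginal}(ii) gives $w_{v,1}\preceq e^{-|\ell|}\|F_v\|$. For the other nodes $w_{v,1}\le C_0\|F_v\|$. This proves \eqref{gain}.
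\end{proof}

\subsection{Graphs}\label{sec-graph}

The bound \eqref{gain} does not decay when $m_{j_*}=2$. Each part of Theorem \ref{tech} has its own remedy.

\begin{lm}\label{lm-two}
Let $E=A\sqcup B$ with $|A|,|B|\ge2$ and $|\partial A|=2$. Then some node has at least two links in $A$ and at least two links in $B$.
\end{lm}

\begin{proof}
Suppose not. Then each of the two nodes of $\partial A$ has a single \emph{exceptional} link in one of the sets, and at least two links in the other. Colour every node of $\Gamma$ by the set that contains most of its links. A link whose ends have different colours is exceptional at one of its ends, so there are at most two such links. By 3-edge-connectedness all nodes have the same colour, say $B$. Then every link of $A$ is exceptional at both ends, and $|A|\le1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}(i)]
Let $J$ be the set of all bonds. We may assume $\epsilon\le1$. If $N=3$ there are no bonds, and Lemmas \ref{lm-cover} and \ref{lm-sum} suffice. Otherwise we claim that
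\[
 \I_{\tree,\ell}(F)\preceq e^{-\epsilon|\ell|}\prod_v\|\Lambda^\epsilon F_v\| .
\]
For $m_{j_*}\ge3$ this follows from \eqref{gain}. For $m_{j_*}=2$, Lemma \ref{lm-two} gives a node $v$ with links $a,b$ on one side of $j_*$ and links $c,d$ on the other. If $x$ fits $z$, then $x_{\sigma_0}$ and $x_{\sigma_1}$ are both within distance $R$ of $\gamma(z_a,z_c)$ and of $\gamma(z_b,z_d)$. By Lemma \ref{lm-cross}, $\Lambda(z_v)\succeq e^{|\ell|}$ on the domain of integration. Hence $\I_{\tree,\ell}(F)\preceq e^{-\epsilon|\ell|}\I_{\tree,\ell}(\Lambda^\epsilon F)$, and \eqref{gain} proves the claim.

There are finitely many trees, and $\sum_\ell e^{-\epsilon|\ell|}<\infty$. Lemma \ref{lm-cover} finishes the proof.
\end{proof}

\begin{lm}\label{lm-ring}
If $\Gamma$ has no ring, then in every tree the set $J=\{j:m_j\ge3\}$ is rigid.
\end{lm}

\begin{proof}
Suppose that a fork in $P_v$ is not joined to a centre of $v$ by bonds from $J$. The forks of $P_v$ that can be reached from it by such bonds all have degree two in $\tree_v$, so they form a path. Exactly two edges $j,j'$ of $\tree_v$ leave this path. They are not in $J$, so $m_j=m_{j'}=2$.

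Let $A_1$ and $A_2$ be the sets of leaves beyond $j$ and $j'$, and let $A_3$ be the remaining leaves. The set $A_3$ consists of the side branches of the path, so it is nonempty and disjoint from $E_v$. We have $\partial A_1=\{v,u\}$ and $\partial A_2=\{v,u'\}$ for some nodes $u,u'\neq v$. A node of $\partial A_3$ lies in $\partial A_1\cup\partial A_2$ and differs from $v$. Since $|\partial A_3|\ge2$, we get $u\ne u'$ and $\partial A_3=\{u,u'\}$. This is a ring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}(ii)]
Take $J$ from Lemma \ref{lm-ring}. A tree with $J=\emptyset$ contributes one term, which is bounded by Lemma \ref{lm-sum}. For the other trees, \eqref{gain} gives $\I_{\tree,\ell}(F)\preceq e^{-|\ell|}\prod_v\|F_v\|$. Summing over $\ell$ and $\tree$ in Lemma \ref{lm-cover} gives the result.
\end{proof}

\section{Optimality}\label{sec-sharp}

In this section all representations are $(0,0)$.

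\subsection{Exponents}\label{sec-exp}

Suppose that \eqref{range} fails at $v$. Put $a=a_v$ and let $q$ be conjugate to $p_v$, so that $aq\ge2(a-1)$. Give all other nodes the label $1$ and take $v_0=v$. As in \eqref{factor}, $\Ev(\phi)=\int\phi_vH$, where $H$ is a product of strictly positive invariants in separate groups of variables, one for each component of $\Gamma\setminus v$. One factor, $H_1$, has $a$ variables.

In the affine coordinate we may use the Lebesgue measure, which changes $H_1$ and $\rd z$ by factors that are bounded above and below on bounded sets. Invariance then says that $H_1$ is translation invariant and homogeneous of degree $-a$. The differences of the variables range over a space of real dimension $2(a-1)\le aq$. So $H_1^q$ is not integrable near the diagonal, and $H\notin L^q$. By the converse of H\"older's inequality there is $\phi_v\ge0$ in $L^{p_v}$ with $\int\phi_vH=\infty$. This completes the proof of Theorem \ref{thm-Lp}.

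\subsection{Cut nodes and rings}

\begin{lm}\label{lm-div}
If a 3-edge-connected graph has a cut node or a ring, there are nonnegative normalizable invariants with $\I(F)=\infty$.
\end{lm}

\begin{proof}
If $v$ is a cut node, then
\[
 p:=\frac{2(a_v-1)}{a_v-2}>\frac{2(n_v-1)}{n_v-2}.
\]
Sec.~\ref{sec-exp} gives labels $\phi_v\in L^p$ and $\phi_u=1$, $u\neq v$, with $\Ev(\phi)=\infty$. Their averages are normalizable by Lemma \ref{lm-embed}.

Now let $A_1,A_2,A_3$ be a ring. No node is 2-valent, so we may assume $|A_1|,|A_2|\ge2$. Fix a large integer $M$. Put $t_\alpha=\frac18(4N)^{-l_\alpha}$, where $l_1,l_2\in\{1,\ldots,M\}$ and $l_3=1$. Let $U_l\subset\C^E$ be the set on which, for $\alpha=1,2,3$ and distinct $e,f\in A_\alpha$,
\[
 |z_e-\alpha|\le\tfrac14,\qquad t_\alpha\le|z_e-z_f|\le2Nt_\alpha .
\]
(If $A_3$ is a single link, only the first condition applies to it.) These $M^2$ sets are disjoint, and $U_l$ has volume $\approx\prod_\alpha t_\alpha^{2(|A_\alpha|-1)}$. Let $U$ be their union.

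Order each $E_v$ cyclically so that links from the same $A_\alpha$ are consecutive. The product
\[
 \omega_v=\prod_{e,f\ \rm consecutive}|z_e,z_f|_o^{-1}
\]
is an invariant, because $|gz,gw|_o=D(g,z)^{1/4}D(g,w)^{1/4}|z,w|_o$. Let $S_v$ be the union of the $G$-orbits of the points $z_v$ with $z\in U$, and put $F_v=1_{S_v}\omega_v$.

We first estimate the integral. On $U_l$, a node with all $n$ of its links in $A_\alpha$ contributes a factor $\approx t_\alpha^{-n}$. Each of the two nodes of $\partial A_\alpha$ contributes $\approx t_\alpha^{-(a-1)}$ to the power of $t_\alpha$, where $a$ is the number of its links in $A_\alpha$. Thus $\prod_vF_v\approx\prod_\alpha t_\alpha^{-(2|A_\alpha|-2)}$, and every $U_l$ contributes $\approx1$ to $\int_U\prod_vF_v$. On $U$, three of the points lie in three fixed disjoint closed discs, so $1_U^\#\preceq1$. By Fact \ref{fct-unfold}(i),
\begin{equation}\label{lower}
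 \I(F)\succeq M^2 .
\end{equation}

Next we estimate the norms. By Fact \ref{fct-unfold}(iv),
\begin{equation}\label{slice-omega}
 \|F_v\|^2\approx\int1_{S_v}(\infty,0,1,z_4,\ldots,z_n)\ {\prod}'\,|z_e-z_f|^{-2}\,\rd^2z_4\cdots\rd^2z_n ,
\end{equation}
where the prime omits the two factors involving $z_1=\infty$. The M\"obius map $g$ that sends $z_1,z_2,z_3$ to $\infty,0,1$ satisfies
\[
 |gz-gw|=\frac{|z_3-z_1|\,|z_2-z_1|}{|z_3-z_2|}\cdot\frac{|z-w|}{|z-z_1|\,|w-z_1|}.
\]
If all links of $v$ lie in one $A_\alpha$, then all distances between the finite points in \eqref{slice-omega} are $\approx1$, and $\|F_v\|\preceq1$.

Otherwise $v$ is one of $u_1,u_2,u_3$. It has $a\ge1$ links in some $A_\alpha$ and at least two in another set $A_{\alpha'}$. Take $z_1$ from $A_\alpha$ and $z_2,z_3$ from $A_{\alpha'}$. After the map, the points of $A_{\alpha'}$ have mutual distances $\approx1$. The $a-1$ finite points of $A_\alpha$ are at distance $\approx s=(t_\alpha t_{\alpha'})^{-1}$ from these and from each other. For a given $s$ the volume in \eqref{slice-omega} is $\preceq s^{2(a-1)}$ and the integrand is $\approx s^{-2(a-1)}$. There are at most $2M$ values of $s$, so $\|F_v\|^2\preceq M$.

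Altogether $\prod_v\|F_v\|\preceq M^{3/2}$. By \eqref{lower}, $\I$ is unbounded on nonnegative invariants of norm one. Let $\nu$ be the number of nodes, and choose such invariants $F^{(i)}_v$ with $\I(F^{(i)})\ge i\,2^{i\nu}$. The invariants $\sum_{i\geq1}2^{-i}F_v^{(i)}$ are normalizable, and for them $\I\ge i$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-H}]
We have shown (a)$\Rightarrow$(b). Clearly (b) implies (c) and (d), and Lemma \ref{lm-div} gives (c)$\Rightarrow$(a).

Assume (d), and let $F_v\ge0$ be normalizable. By Fact \ref{fct-dense}, $F_v$ is a limit in $\Hil$ of averages of nonnegative labels from $\F$. By Lemma \ref{lm-embed} the convergence also holds in $L^1(X^{E_v})$, hence almost everywhere along a subsequence. Fatou's lemma gives $\I(F)\le C\prod_v\|F_v\|$. Thus (d) implies (c).
\end{proof}

\section{Conclusions and outlook}

Two questions about the domain of the Barrett-Crane evaluation now have complete answers. On any 3-edge-connected graph, the admissible Lebesgue exponents of the labels are given by the local condition \eqref{range}. The evaluation is bounded on all normalizable intertwiners, uniformly in the representations, exactly when the graph has no cut node and no ring. For these graphs, which include all polyhedral ones, every intertwiner can be expanded in an arbitrary orthonormal basis and the expansion can be evaluated term by term. By duality, contracting all nodes but one gives a normalizable intertwiner again.

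The results have limits. We have not computed the best constant $C_\Gamma$. We do not claim that Corollary \ref{col-BC} gives the optimal decay for the BC or EPRL intertwiners, and we have not considered sums over representations. Our counterexamples use positivity, so they do not exclude cancellations for other representations on a graph with a ring. Finally, Lemma \ref{lm-tree} relies on negative curvature, and we do not know whether Theorem \ref{thm-H} holds for groups of higher rank.

\appendix
\section{Facts about the invariants}\label{inv-sec}

The group $G/\{\pm1\}$ acts simply transitively on $X^3_\circ$. Bounded gauge fixings therefore exist: take a suitable multiple of the indicator function of a compact set of triples $(z_1,z_2,z_3)$ with nonempty interior. An \emph{invariant density} is a function $\nu$ with $\nu(gz)D(g,z)=\nu(z)$. For invariants $F$ and $F_v$, both $|F|^2$ and $\prod_vF_v(z_v)$ are invariant densities. In the second case this is because every link occurs twice, with dual bundles.

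\begin{fct}\label{fct-unfold}
The following hold for nonnegative functions in the representations $(0,0)$. They also hold in general, provided that the corresponding integrals of moduli are finite.
\begin{enumerate}
\item[(i)] For an invariant density $\nu$, $\int\psi\,\nu=\int\beta\,\psi^\#\nu$. In particular $\int\beta\nu$ does not depend on $\beta$.
\item[(ii)] For a label $\phi$ and an invariant $H$ of the dual representation, $\int\phi H=\int\beta\,\phi^GH$.
\item[(iii)] $\Ev(\phi)=\ev(\phi^G)$. In particular $\Ev$ does not depend on $v_0$.
\item[(iv)] $\|F\|^2=c\int|F(\infty,0,1,z_4,\ldots,z_n)|^2\,\rd z_4\cdots\rd z_n$ with an absolute constant $c>0$.
\end{enumerate}
\end{fct}

\begin{proof}
For any $\eta\ge0$, the substitution $z\to g^{-1}z$ and the unimodularity of $G$ give
\[
 \int\beta(z)\int_G\eta(gz)D(g,z)\,\rd g\,\rd z=\int\eta(z)\int_G\beta(g^{-1}z)\,\rd g\,\rd z=\int\eta .
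\]
Taking $\eta=\psi\nu$, $\eta=\phi H$ and $\eta=\phi_{v_0}\prod_{v\ne v_0}\phi_v^G$ gives (i), (ii) and (iii). The complex case follows from Fubini's theorem. For (iv), let $\beta$ depend only on $z_1,z_2,z_3$. The integral of $|F|^2$ over the other variables is an invariant density on $X^3_\circ$, so it is determined by its value at $(\infty,0,1)$.
\end{proof}

\begin{fct}\label{fct-dense}
The averages of labels from $\F$ form a dense subspace of $\Hil$, and \eqref{dipole} holds. For the representations $(0,0)$, a nonnegative element of $\Hil$ is a limit of averages of nonnegative labels from $\F$.
\end{fct}

\begin{proof}
By Lemma \ref{lm-embed}, the map $\phi\mapsto\phi^G$ is bounded from $L^5$ to $\Hil$ for every $n\ge3$. Fact \ref{fct-unfold}(ii) with $H=\overline{\phi^G}$ gives \eqref{dipole}.

Let $F\in\Hil$, let $\beta$ be bounded, and put $\psi_M=\beta\,1_{\{|F|\le M\}}$. The label $\psi_MF$ is bounded, and its average is $\psi_M^\#F$. Since $\psi_M^\#$ increases to $1$ almost everywhere, these averages tend to $F$ in $\Hil$. It remains to approximate $\psi_MF$ in $L^5$ by elements of $\F$. If $F\ge0$, we approximate $\sqrt{\psi_MF}$ in $L^{10}$ by real polynomials on the product of spheres and take their squares.
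\end{proof}

\end{document}
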